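\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\jmp}[1]{[\![#1]\!]}
\newcommand{\avg}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dn}{\partial_\nu}
\newcommand{\bb}{\mathbf b}
\newcommand{\bt}{\mathbf t}
\newcommand{\bg}{\mathbf g}
\newcommand{\bG}{\mathbf G}

\title{Two-sided residual error bounds for PWDG methods\\ for the Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove upper and lower a posteriori bounds for the $L^2$ error of the Plane Wave Discontinuous Galerkin (PWDG) method on polygons. Improving a theorem of Kapita, Monk and Warburton, we show that the jumps of the solution and of its normal derivative can be given the weights $h^{1/2}$ and $h^{3/2}$, provided that one computable number is added for each reentrant corner. The resulting indicator is reliable and efficient, and the corner terms cannot be omitted. The bounds hold on every shape regular mesh and for arbitrary directions, and they are explicit in the wave number. A second indicator is equivalent to the error, up to data oscillation, uniformly in the number $p$ of plane waves for the fluxes of Gittelson, Hiptmair and Perugia. For the Ultra Weak Variational Formulation the same holds up to a factor $\sqrt{\log p}$. We also prove that the adaptive algorithm converges.
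\end{abstract}

\section{Introduction}

Let $\Omega=\Omega_A\setminus\overline{\Omega_D}\subset\mathbb R^2$, where $\Omega_A$ and $\Omega_D$ are Lipschitz polygons with connected boundaries $\Gamma_A$ and $\Gamma_D$, and $\overline{\Omega_D}\subset\Omega_A$. The obstacle $\Omega_D$ may be empty. Given a wave number $\kappa\ge1$ and $g\in L^2(\Gamma_A)$, we consider the scattering problem
\begin{equation}\label{bvp}
\Delta u+\kappa^2u=0\ \text{ in }\Omega,\qquad \dn u-i\kappa u=g\ \text{ on }\Gamma_A,\qquad u=0\ \text{ on }\Gamma_D,
\end{equation}
where $\nu$ is the outward normal. The PWDG method \cite{GHP,HMP} approximates $u$ by a function $u_h$ that is a combination of at most $p$ plane waves on each triangle of a mesh. It contains the Ultra Weak Variational Formulation (UWVF) of \cite{CD} as a special case. The only residuals of $u_h$ are its jump $D$ and the jump $F$ of its normal derivative, with the obvious modifications on the boundary. Our aim is to determine the size of $\|u-u_h\|_{L^2(\Omega)}$ from $D$ and $F$.

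Kapita, Monk and Warburton \cite[Theorem 5.6]{KMW} proved, for constant flux parameters and sufficiently fine meshes, that
\begin{equation}\label{kmw}
\|u-u_h\|_{L^2(\Omega)}^2\le C\sum_{\text{edges }E}h_E^{2s}\big(\|D\|_{L^2(E)}^2+\kappa^{-2}\|F\|_{L^2(E)}^2\big).
\end{equation}
Here $H^{3/2+s}(\Omega)$, $s\le1/2$, is the regularity of the adjoint problem, and the dependence of $C$ on $\kappa$ and $p$ is not traced. In their experiments the bound becomes more pessimistic under refinement, even for $s=1/2$. Congreve, Houston and Perugia \cite{CHP} noted the lack of bounds that are sharp in $h$ and $p$. On the basis of computations with a smooth solution they proposed, without proof, weights of order $(h/p)^{1/2}$ for $D$ and $(h/p)^{3/2}$ for $F$. The recent paper \cite{Kapita} gives a conditional upper bound for the $L^2$ error and no converse. We know of no two-sided $L^2$ bound for PWDG. For polynomial methods there are degree-robust estimators in the energy norm \cite{CGP,CEV}, and $L^2$ estimation on nonconvex polygons has been treated by means of corner weights \cite{LN,Wihler}.

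Our first result concerns an indicator $\eta$ and a corner term $\zeta$ with
\[
\eta^2\simeq\sum_E\Big(\ell_E\|D\|_{L^2(E)}^2+\ell_E^3\|F\|^2_{L^2(E)}\Big),\qquad \ell_E=\min(h_E,\kappa^{-1}),\qquad \zeta^2=\sum_c|R(S_c)|^2 .
\]
The number $R(S_c)$ is the residual tested with an explicit singular function at the reentrant corner $c$. With at least five plane waves per element we prove
\begin{equation}\label{main1}
\|u-u_h\|_{L^2(\Omega)}\le C\gamma\,(\eta+\zeta),\qquad \eta+\zeta\le Cp^3\big(\|u-u_h\|_{L^2(\Omega)}+\osc\big).
\end{equation}
Here $\gamma$ is the stability constant of (\ref{bvp}), which is $O(\kappa)$ in star-shaped geometries. The term $\osc$ measures the oscillation of $g$ and vanishes for an incident plane wave. The constant $C$ is independent of the element sizes, of $\kappa$, and of the number and directions of the plane waves. Compared with (\ref{kmw}) at its best value $s=1/2$, the weight of $F$ is smaller by the factor $\kappa h_E$ on fine meshes. This justifies the powers of $h$ in \cite{CHP} on convex domains. In the presence of an obstacle we show that $\eta$ alone is not reliable.

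Our second result removes the factor $p^3$. We define a local indicator $\rho$ from explicit moments of $D$ and $F$, and prove
\begin{equation}\label{main2}
C^{-1}(\rho+\zeta)\le\|u-u_h\|_{L^2(\Omega)}\le C\gamma\big(\Lambda\,(\rho+\osc)+\zeta\big).
\end{equation}
For the mesh dependent fluxes of \cite{GHP} we have $\Lambda=1$. For constant flux parameters $\Lambda=\sqrt{\log p}$, and $\Lambda=1$ if $\kappa h_K$ is bounded below.

The main obstacle is the penalty on the normal derivative. For constant flux parameters it exceeds its natural size by the factor $(\kappa h)^{-1}$, and this is the origin of the weight of $F$ in (\ref{kmw}). We observe that, on a triangle, three of the discrete equations force the mean of $F$ over each edge to be smaller by exactly this factor.

Sections \ref{sec:not} and \ref{sec:pwdg} contain notation and the method. We prove the lower bounds in Section \ref{sec:low} and the upper bounds in Section \ref{sec:up}. Section \ref{sec:cor} shows that the corner term is necessary and that the adaptive algorithm converges.

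\section{Notation and Preliminaries}\label{sec:not}

The mesh $\mathcal T_h$ is a conforming triangulation of $\Omega$ with all angles at least $\theta_0>0$, and $h_K$ is the diameter of $K$. We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $\Omega$, $\theta_0$ and the constants in the flux conditions of Section \ref{sec:pwdg}. We write $A\simeq B$ if also $B\lesssim A$. Let $L=-\Delta-\kappa^2$, let $\|\cdot\|_U$ be the $L^2(U)$ norm, and put
\[
\|z\|_{2,t,U}^2=\sum_{k=0}^2t^{2k-4}\|\nabla^kz\|_U^2,\qquad N(z;U)=\|z\|_{2,1/\kappa,U},\qquad [v]_K=\max_{0\le k\le3}h_K^k\|\nabla^kv\|_{L^\infty(K)} .
\]
We fix a smooth function $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$.

\paragraph{The adjoint problem.}
We use bilinear pairings, so the adjoint problem is $Lz=f$ with
\begin{equation}\label{bc}
z=0\ \text{ on }\Gamma_D,\qquad \dn z=i\kappa z\ \text{ on }\Gamma_A .
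\end{equation}
By the Fredholm alternative and unique continuation it has a unique solution $z\in H^1(\Omega)$ for each $f\in L^2(\Omega)$. We set $\gamma=1+\kappa^2\sup_f\|z\|_\Omega/\|f\|_\Omega$. Under the star-shapedness assumptions of \cite{HMP} one has $\gamma\lesssim\kappa$. Let $Z$ be the space of functions in $H^2(\Omega)$ that satisfy (\ref{bc}).

At a corner $a$ of $\Gamma_A$ let $\bb_a$ be the vector with $\bb_a\cdot\nu=1$ on both adjacent sides. At other points $a\in\Gamma_A$ let $\bb_a=\nu$, and for $a\notin\Gamma_A$ let $\bb_a=0$. Multiplication by
\[
E_a(x)=\exp\big(i\kappa\,\bb_a\cdot(x-a)\big)
\]
turns the homogeneous Neumann condition near $a\in\Gamma_A$ into the impedance condition. We fix a real $\varphi\in C^\infty(\overline\Omega)$ with $\dn\varphi=1$ on $\Gamma_A$ that equals $\bb_c\cdot(x-c)$ near each corner $c$ of $\Omega$. We then choose $d_0\le1$ so that the discs of radius $d_0$ about the corners are disjoint, meet $\Omega$ in sectors, and lie in these neighborhoods. Put $\ell=d_0/\kappa$.

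At a reentrant corner $c$ with angle $\pi/\lambda$, $1/2<\lambda<1$, we use polar coordinates with $0<\vartheta<\pi/\lambda$ and define
\[
S_c=\ell\,E_c\,\chi(r/\ell)\,(r/\ell)^{\lambda}\,\Theta(\lambda\vartheta),
\]
where $\Theta=\sin$ if $c\in\Gamma_D$ and $\Theta=\cos$ if $c\in\Gamma_A$. This function belongs to $W^{2,4/3}(\Omega)$ and satisfies (\ref{bc}), and $\|LS_c\|_\Omega\lesssim1$.

\begin{lemma}\label{reg}
The adjoint solution has the form $z=z_0+\sum_cb_cS_c$ with $z_0\in Z$ and $N(z_0;\Omega)+\sum_c|b_c|\lesssim\gamma\|f\|_\Omega$.
\end{lemma}

\begin{proof}
We have $\|\nabla z\|_\Omega^2\le\kappa^2\|z\|_\Omega^2+\|f\|_\Omega\|z\|_\Omega$. Hence $y=e^{-i\kappa\varphi}z$ satisfies
\[
\|\Delta y\|_\Omega+\kappa\|\nabla y\|_\Omega+\kappa^2\|y\|_\Omega\lesssim\gamma\|f\|_\Omega ,
\]
with $y=0$ on $\Gamma_D$ and $\dn y=0$ on $\Gamma_A$. By \cite[Chapter 4]{Gr}, such a function has the form $y=y_0+\sum_cb_cS_c/E_c$ with $y_0\in H^2(\Omega)$ and $\|y_0\|_{H^2(\Omega)}\lesssim\|\Delta y_0\|_\Omega+\|y_0\|_{H^1(\Omega)}$. Green's formula with the dual function $\Sigma=\ell^{-1}\chi(r/\ell)(r/\ell)^{-\lambda}\Theta(\lambda\vartheta)$ gives
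\[
\pi|b_c|=\Big|\int_\Omega(y\Delta\Sigma-\Sigma\Delta y)\Big|\lesssim\ell^{-2}\|y\|_\Omega+\|\Delta y\|_\Omega .
\]
Thus $N(y_0;\Omega)\lesssim\gamma\|f\|_\Omega$, and we take $z_0=e^{i\kappa\varphi}y_0$.
\end{proof}

\paragraph{Segments and nodes.}
We cut every edge longer than $\ell$ into equal pieces of length between $\ell/2$ and $\ell$. These pieces and the uncut edges are called \emph{segments}, and their endpoints are called \emph{nodes}. The length $h_e$ of a segment $e$ satisfies $\kappa h_e\le1$, and segments with a common node have comparable lengths.

For a node $a$ let $h_a$ be a fixed small multiple of $\min_{e\ni a}h_e$, and let $B_a=\{x\in\Omega:r_a<h_a\}$, where $r_a=|x-a|$. The multiple is chosen so that the sets $B_a$ are disjoint and $\overline{B_a}$ meets only the segments that end at $a$. For $e\subset\partial K$ let $T_{e,K}\subset K$ be the isosceles triangle with base $e$ and base angles $\theta_0/2$. Let $\omega_e$ be the union of the one or two such triangles. The sets $\omega_e$ do not overlap.

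On a segment we use the arc length $s$ and the variable $\theta=\pi s/h_e\in(0,\pi)$. For $\phi=\sum_{n\ge1}\phi_n\sin n\theta$ we set $|\phi|_e^2=\sum n|\phi_n|^2$. This is the scale invariant norm of $H^{1/2}_{00}(e)$, and $|\phi|_e^2\lesssim\|\phi\|_e\|\phi'\|_e$ for $\phi\in H^1_0(e)$. We need two consequences of the trace theorem on a polygon \cite[Section 1.5.2]{Gr}. Let $T=T_{e,K}$, and let $a_1,a_2$ be the ends of $e$.
\begin{description}
\item[(T1)] If $y\in H^1(T)$, then $|y|_e\lesssim\|\nabla y\|_T+\|y/r_{a_1}\|_T+\|y/r_{a_2}\|_T$.
\item[(T2)] Suppose that $\psi(a_1)=\psi(a_2)=0$ and $|\psi'|_e+|\phi|_e<\infty$. Then there is $z\in H^2(T)$ with $z=\psi$ and $\dn z=\phi$ on $e$, with zero Cauchy data on the other two sides, and with $\|z\|_{2,h_e,T}\lesssim|\psi'|_e+|\phi|_e$.
\end{description}

\paragraph{Plane waves.}
Let $V_K$ be spanned by $p_K$ plane waves $\exp(i\kappa\,\mathbf d\cdot x)$ with distinct real unit vectors $\mathbf d$, which may depend on $K$. Put $V_h=\prod_KV_K$ and $p=\max_Kp_K$. The complex conjugates of the functions in $V_K$ form a plane wave space $W_K$.

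That plane waves approximate polynomials on small elements is known from \cite{CD,GHP}, and it is the basis of \cite{KMW}. We need a version that is uniform in the directions. Recall Hermite's formula: the polynomial that interpolates a holomorphic function $f$ at the zeros of a polynomial $\omega$ is
\begin{equation}\label{herm}
\frac1{2\pi i}\oint\frac{\omega(t)-\omega(\xi)}{t-\xi}\,\frac{f(t)}{\omega(t)}\,dt .
\end{equation}

\begin{lemma}\label{pw}
Let $h=h_K\le1/\kappa$, and place the origin at the centroid of $K$.
\begin{enumerate}
\item[(a)] If $p_K\ge3$ and $P$ is affine, then $[P-v]_K\lesssim h^2(\kappa^2|P(0)|+\kappa|\nabla P|)$ for some $v\in W_K$.
\item[(b)] If $p_K\ge5$ and $P$ is one of $1-\kappa^2|x|^2/4$, $\kappa x_1$, $\kappa x_2$, $\kappa^2x_1x_2$, $\kappa^2(x_1^2-x_2^2)$, then $[P-v]_K\lesssim(\kappa h)^3$ for some $v\in W_K$.
\item[(c)] If $n\le8$, $p_K\ge2n+1$ and $P$ is a harmonic polynomial of degree at most $n$, then $[P-v]_K\lesssim\kappa h[P]_K$ for some $v\in W_K$ depending linearly on $P$.
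\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathsf x=x_1+ix_2$ and $G(x,\xi)=\exp(\frac{i\kappa}2(\bar{\mathsf x}\xi+\mathsf x\xi^{-1}))$. If $p_K\ge2n+1$, then $G(\cdot,\xi)\in W_K$ for $2n+1$ points $\xi$ of the unit circle. Let $I$ denote interpolation at these points by combinations of $\xi^{-n},\dots,\xi^n$. Apply (\ref{herm}) to $\xi^nf$ on the boundary of the annulus $1/2\le|\xi|\le2$. This bounds the coefficients of $If$ by a multiple of the maximum of $|f|$ on the annulus, uniformly in the points.

The Taylor polynomial of degree $n$ of $G$ in $x$ is $\sum_{|j|\le n}P_j(x)\xi^j$, where for $j\ge0$
\[
P_j=\sum_{k\ge0,\ j+2k\le n}\frac{(i\kappa/2)^{j+2k}}{k!\,(j+k)!}\,\bar{\mathsf x}^{\,j}|x|^{2k},
\]
and $P_{-j}$ has $\mathsf x$ in place of $\bar{\mathsf x}$. This polynomial is reproduced by $I$, and the remainder has norm $[\cdot]_K\lesssim(\kappa h)^{n+1}$ on the annulus. The coefficient $v_j$ of $\xi^j$ in $IG$ lies in $W_K$, and therefore $[P_j-v_j]_K\lesssim(\kappa h)^{n+1}$. The cases $n=1,2$ give (a) and (b). For (c), expand $P$ in powers of $\mathsf x$ and $\bar{\mathsf x}$, and replace each power by the corresponding multiple of $v_j$.
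\end{proof}

Let $\mathcal X_n(e)$ be the set of functions on $e$ that satisfy an equation $\prod_{j=1}^n(\partial_s-i\lambda_j)\phi=0$ with $|\lambda_j|\le\kappa$. It contains the polynomials of degree less than $n$ and the traces of sums of $n$ plane waves. It is closed under differentiation, and $\mathcal X_m+\mathcal X_n\subset\mathcal X_{m+n}$. Markov inequalities for exponential sums have a large literature (see \cite{Erdelyi}). We include a proof of the form that we use.

\begin{lemma}\label{markov}
If $\phi\in\mathcal X_n(e)$, then $h_e\|\phi'\|_e\lesssim n^2\|\phi\|_e$.
\end{lemma}

\begin{proof}
Scale $e$ to $(-1,1)$, so that $|\lambda_j|\le1$, and let $M=\max_{k<n}\|\phi^{(k)}\|$. For $m\ge n$, formula (\ref{herm}) on $|t|=2$ shows that the remainder of $t^m$ modulo $\prod(t-i\lambda_j)$ has coefficients whose moduli sum to at most $C^m$. Hence $\|\phi^{(m)}\|\le C^mM$. The Taylor polynomial $P$ of $\phi$ of degree $m-1$ thus satisfies $\|(\phi-P)^{(k)}\|\le C^mM/(m-n)!$ for $k\le n$. Markov's inequality gives $\|P^{(k)}\|\le(2m^2)^k\|P\|$.

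Take $m=m_0n$, with an absolute constant $m_0$ so large that $(2m^2)^nC^m/(m-n)!\le1/4$. Then $M\le(2m^2)^n\|\phi\|+M/2$. It follows that $\|\phi-P\|+\|(\phi-P)'\|\le\|\phi\|$, and so $\|\phi'\|\le(4m^2+1)\|\phi\|$.
\end{proof}

\section{The PWDG method}\label{sec:pwdg}

On the interior edges $\mathcal E_I$ we use the usual averages $\avg{\cdot}$ and normal jumps $\jmp{\cdot}$. The flux parameters $\alpha,\beta>0$ and $0<\delta<1$ are constant on each edge. We consider two choices.
\begin{description}
\item[(U)] The parameters are fixed constants, as in (\ref{kmw}). The UWVF has $\alpha=\beta=\delta=1/2$.
\item[(G)] For a fixed $C_F$ we have $\kappa h_E\,\alpha+(\beta+\delta)/(\kappa h_E)\le C_F$ on all edges with $\kappa h_E\le1$. This is the scaling used in \cite{GHP}.
\end{description}
For piecewise solutions of the Helmholtz equation let
\begin{align*}
A_h(w,v)={}&\int_{\mathcal E_I}\Big(\jmp{\nabla_hw}\avg{\bar v}-\jmp w\cdot\avg{\nabla_h\bar v}-i\kappa\alpha\jmp w\cdot\jmp{\bar v}+\frac\beta{i\kappa}\jmp{\nabla_hw}\jmp{\nabla_h\bar v}\Big)\\
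&+\int_{\Gamma_A}(\dn w-i\kappa w)\Big((1-\delta)\bar v+\frac\delta{i\kappa}\dn\bar v\Big)-\int_{\Gamma_D}w\,(\dn\bar v+i\kappa\alpha\bar v).
\end{align*}
The PWDG solution $u_h\in V_h$ satisfies $A_h(u_h,v)=\int_{\Gamma_A}g\,((1-\delta)\bar v+\frac\delta{i\kappa}\dn\bar v)$ for all $v\in V_h$. This is the method of \cite{HMP}, written for the sign of the impedance condition in (\ref{bvp}). (The arXiv version of \cite{KMW} prints the $\alpha$ and $\beta$ terms with the sign that belongs to the opposite convention.) Green's formula on each element gives
\begin{equation}\label{energy}
\begin{aligned}
-\operatorname{Im}A_h(v,v)={}&\int_{\mathcal E_I}\Big(\kappa\alpha|\jmp v|^2+\frac\beta\kappa|\jmp{\nabla_hv}|^2\Big)+\int_{\Gamma_D}\kappa\alpha|v|^2\\
&+\int_{\Gamma_A}\Big(\kappa(1-\delta)|v|^2+\frac\delta\kappa|\dn v|^2\Big),
\end{aligned}
\end{equation}
so $u_h$ exists on every mesh.

From now on $w=u-u_h$. The residuals $D,F$ and two combinations $X,Y$ of them are defined on $\partial K$ as follows, with $\nu$ pointing out of $K$:
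\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
&D&F&X&Y\\\hline
\mathcal E_I&-\jmp{u_h}\cdot\nu&-\jmp{\nabla_hu_h}&\frac12F-i\kappa\alpha D&\frac\beta{i\kappa}F-\frac12D\\
\Gamma_A&0&g-\dn u_h+i\kappa u_h&(1-\delta)F&\frac\delta{i\kappa}F\\
\Gamma_D&-u_h&0&-i\kappa\alpha D&-D
\end{array}
\]
We write $\beta_e=\delta$ on $\Gamma_A$ and $\beta_e=\beta$ elsewhere. Define
\[
R(z)=\sum_e\int_e(Fz-D\,\dn z),\qquad R_K(v)=\int_{\partial K}(Xv+Y\dn v).
\]
The product $D\,\dn z$ does not depend on the orientation of $\nu$. The PWDG equations say exactly that
\begin{equation}\label{gal}
R_K(v)=0\qquad\text{for all }v\in W_K\text{ and all }K .
\end{equation}
Suppose that $z\in W^{2,4/3}(\Omega)$ satisfies (\ref{bc}) and $Lz\in L^2(\Omega)$. The weak form of (\ref{bvp}) gives $\int_\Omega uLz=\int_{\Gamma_A}gz$. Applying Green's formula to $u_h$ on each element, we obtain the duality identity that goes back to \cite{MW}:
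\begin{equation}\label{dual}
\int_\Omega w\,Lz=R(z)=\sum_KR_K(z).
\end{equation}
This identity holds for any $u_h\in V_h$.

\section{A posteriori estimates I: lower bounds}\label{sec:low}

The first indicator and the corner term are
\[
\eta^2=\sum_e\eta_e^2,\qquad\eta_e^2=h_e\|D\|_e^2+h_e^3\|F\|_e^2,\qquad\zeta^2=\sum_c|R(S_c)|^2 .
\]
For $e\subset\Gamma_A$ let $\osc_e=h_e^{3/2}\inf\{\|g-\phi\|_e:\phi\in\mathcal X_p(e)\}$. On the other segments let $\osc_e=0$, and put $\osc^2=\sum_e\osc_e^2$.

The second indicator is $\rho^2=\sum_e\rho_e^2+\sum_a\rho_a^2$. On a segment,
\[
\rho_e^2=\sum_{n\ge1}\frac1n\Big|\int_eD\sin n\theta\,ds\Big|^2+\sum_{n\ge2}\frac{h_e^2}{n^3}\Big|\int_eF\,(\cos n\theta-\cos\bar n\theta)\,ds\Big|^2,
\]
where $\bar n\in\{0,1\}$ is the parity of $n$. A function $\psi$ that vanishes at the ends of $e$ and has $|\psi'|_e<\infty$ can be written as $\sum_{n\ge2}c_n(\cos n\theta-\cos\bar n\theta)$, with $|\psi'|_e^2\simeq h_e^{-2}\sum n^3|c_n|^2$. Taking the supremum over such $\psi$, we have
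\begin{equation}\label{rhodual}
\rho_e\simeq\sup_\phi\frac{|\int_eD\phi|}{|\phi|_e}+\sup_\psi\frac{|\int_eF\psi|}{|\psi'|_e}.
\end{equation}

At a node $a$ let $\mathcal V_a$ be the space of vectors that are normal to every Dirichlet segment and tangent to every impedance segment at $a$. Its dimension is two in the interior, one on a side of $\Omega$, and zero at a corner. With $\chi_{a,j}=\chi(2^jr_a/h_a)$ we set
\[
\rho_a^2=h_a^2\,|R(E_a\chi_{a,0})|^2+\sum_{j\ge0}\sum_{\mathbf v}\big|R\big(E_a\chi_{a,j}\,\mathbf v\cdot(x-a)\big)\big|^2 .
\]
Here $\mathbf v$ runs through an orthonormal basis of $\mathcal V_a$, and the first term is omitted if $a\in\Gamma_D$. All these test functions lie in $Z$. The Hessians of the functions $\chi_{a,j}\,\mathbf v\cdot(x-a)$ are supported in disjoint annuli for different $j$. Together with Friedrichs' inequality and $\kappa h_a\le1$, this gives
\begin{equation}\label{riesz}
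\Big\|E_a\sum_j\chi_{a,j}\,\mathbf c_j\cdot(x-a)\Big\|_{2,h_a,B_a}^2\lesssim\sum_j|\mathbf c_j|^2 .
\end{equation}

\begin{theorem}\label{lower}
For every $u_h\in V_h$,
\[
\rho_e\lesssim\|w\|_{\omega_e},\qquad\rho_a\lesssim\|w\|_{B_a},\qquad|R(S_c)|\lesssim\|w\|_{\operatorname{supp}S_c},
\]
and
\begin{equation}\label{inv}
h_e^{1/2}\|D\|_e\lesssim p\,\rho_e,\qquad h_e^{3/2}\|F\|_e\lesssim p^3(\rho_e+\osc_e).
\end{equation}
In particular $\rho+\zeta\lesssim\|w\|_\Omega$. Moreover $\rho\lesssim\eta\lesssim p^3(\rho+\osc)$.
\end{theorem}

\begin{proof}
We test the residual with locally supported functions, as in \cite{Ver}. Given $\psi$ and $\phi$, use (T2) on each triangle of $\omega_e$ and extend by zero. Take $\psi=0$ if $e\subset\Gamma_D$, and $\phi=i\kappa\psi$ if $e\subset\Gamma_A$. In the latter case $|\phi|_e\lesssim|\psi'|_e$. We obtain $z\in Z$ with $\|Lz\|_{\omega_e}\lesssim|\psi'|_e+|\phi|_e$ and $R(z)=\int_e(F\psi-D\phi)$. Now (\ref{dual}) and (\ref{rhodual}) bound $\rho_e$. In the same way, (\ref{riesz}) and $\|h_aE_a\chi_{a,0}\|_{2,h_a,B_a}\lesssim1$ bound $\rho_a$, and $\|LS_c\|_\Omega\lesssim1$ bounds $R(S_c)$.

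For (\ref{inv}), scale $e$ to $(0,1)$ and let $\chi_\epsilon=1-\chi(s/\epsilon)-\chi((1-s)/\epsilon)$. If $\phi\in\mathcal X_{2p}(e)$, Lemma \ref{markov} gives $\|\phi^{(k)}\|\lesssim p^{2k}\|\phi\|$ for $k\le2$, and hence $\|\phi\|_\infty\lesssim p\|\phi\|$. If $\epsilon$ is a small multiple of $p^{-2}$, it follows that
\[
\|\phi\|^2\le2\int\phi\,\chi_\epsilon\bar\phi,\qquad|\chi_\epsilon\bar\phi|_e\lesssim p\|\phi\|,\qquad|(\chi_\epsilon\bar\phi)'|_e\lesssim p^3\|\phi\| .
\]
Apply this with $\phi=D$ and $\phi=F$, and use (\ref{rhodual}). On $\Gamma_A$ we first replace $g$ by an approximation from $\mathcal X_p(e)$, which changes $\rho_e$ and $\eta_e$ by $O(\osc_e)$.

Finally, $\rho_e\lesssim\eta_e$ by Bessel's inequality. By the Cauchy--Schwarz inequality the terms with index $j$ in $\rho_a^2$ are $\lesssim\sum_{e\ni a}(2^{-j}h_e\|D\|_e^2+2^{-3j}h_e^3\|F\|_e^2)$. Hence $\rho\lesssim\eta$.
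\end{proof}

\begin{remark}
By (\ref{inv}) and the last paragraph of the proof, truncating the series at $n\le Cp^3$ and $2^j\le Cp^2$ changes $\rho$ by at most $\frac12(\rho+\osc)$. Thus finitely many edge integrals suffice, and no local problems have to be solved.
\end{remark}

\section{A posteriori estimates II: upper bounds}\label{sec:up}

We call an element \emph{small} if $\kappa h_K<c_0$, and \emph{large} otherwise. The constant $c_0\le d_0$ is fixed in Lemma \ref{log} and in Step 4 of the proof of Theorem \ref{upper}. Each edge of a small element is a single segment. We add a few moments to $\rho_e$ by setting
\[
m_e=\rho_e+\max_{0\le k\le3}\Big(\Big|\int_eD\,\theta^k\Big|+h_e\Big|\int_eF\,\theta^k\Big|\Big)\lesssim\eta_e,
\]
and for small $K$ we put $m_K=\sum_{e\subset\partial K}m_e$.

\begin{lemma}\label{mom}
Let $e$ have the ends $a_1,a_2$, and let $T=T_{e,K}$.
\begin{enumerate}
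\item[(a)] If $\phi\in C^2(e)$, then $|\int_eD\phi|+h_e|\int_eF\phi|\lesssim m_e\max_{k\le2}h_e^k\|\phi^{(k)}\|_\infty$.
\item[(b)] For $y\in H^2(T)$ and vectors $\bG_1,\bG_2$ let $\tn y=\|y\|_{2,h_e,T}+\sum_i\|r_{a_i}^{-1}(\nabla y-\bG_i)\|_T$. Then
\[
\Big|\int_eFy\Big|+\Big|\int_eD\,\dn y\Big|+h_e^{-1}\Big|\int_eDy\Big|\lesssim m_e\tn y .
\]
\end{enumerate}
We may replace $m_e$ by $\rho_e$ in (a) if $\phi(a_i)=\phi'(a_i)=0$, and in (b) if $y(a_i)=0$ and $\bG_i=0$, for $i=1,2$.
\end{lemma}

\begin{proof}
Under the vanishing conditions the bounds follow from (\ref{rhodual}). In (b) we use (T1) for the components of $\nabla y$, and $|y|_e\lesssim h_e|y'|_e$. For general $\phi$ we subtract the cubic Hermite interpolant. For general $y$ we have $|\bG_i|+h_e^{-1}|y(a_i)|\lesssim\tn y$. We subtract a polynomial with the values $y(a_i)$ and gradients $\bG_i$ at $a_i$, whose trace on $e$ is cubic and whose normal derivative on $e$ is affine.
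\end{proof}

The next lemma contains the observation described in the introduction. It uses a simple property of triangles. If the weights $\mu_e\simeq1$ are positive, then any three numbers $c_e$ attached to the edges of $K$ satisfy
\begin{equation}\label{three}
\max_e|c_e|\lesssim\Big|\sum_ec_e\nu_e\Big|+\Big|\sum_e\mu_ec_e\Big| .
\end{equation}
Indeed, the first sum vanishes only if $(c_e)$ is a multiple of $(h_e)$, and then the second vanishes only if this multiple is zero. The constant is uniform by compactness.

\begin{lemma}\label{key}
Assume (U), and let $K$ be small with $p_K\ge5$ and centroid at the origin. Then the PWDG solution satisfies
\begin{equation}\label{means}
\Big|\int_eF\Big|\lesssim\kappa\,m_K\qquad\text{for each }e\subset\partial K,
\end{equation}
and for every polynomial $q$ of degree at most two,
\begin{equation}\label{quad}
|R_K(q)|\lesssim h_Km_K\big(\kappa^2|q(0)|+\kappa|\nabla q(0)|+|\nabla^2q|\big).
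\end{equation}
\end{lemma}

\begin{proof}
Write $h=h_K$ and $F_e=\int_eF$. Let $\Pi_K(v)=(i\kappa)^{-1}\sum_e\beta_e\int_eF\,\dn v$ be the part of $R_K$ that carries the factor $\kappa^{-1}$. By Lemma \ref{mom}(a),
\begin{equation}\label{crude}
|R_K(v)-\Pi_K(v)|\lesssim h^{-1}m_K[v]_K,\qquad|R_K(v)|\lesssim\kappa^{-1}h^{-2}m_K[v]_K .
\end{equation}
The second bound and (\ref{gal}) show that
\begin{equation}\label{five}
|R_K(P)|\lesssim\kappa^2h\,m_K\qquad\text{for the five polynomials $P$ of Lemma \ref{pw}(b).}
\end{equation}
Taking $P=\kappa x_i$ and using the first bound in (\ref{crude}), we get $|\Pi_K(x_i)|\lesssim m_K$. That is,
\[
\Big|\sum_e\beta_eF_e\,\nu_e\Big|\lesssim\kappa\,m_K .
\]
Next take $P=1-\kappa^2|x|^2/4$. Since $|R_K(|x|^2)|\lesssim\kappa^{-1}m_K$ by (\ref{crude}), we get $|R_K(1)|\lesssim\kappa m_K$. Hence $|\sum_e\mu_eF_e|\lesssim\kappa m_K$, where $\mu_e=1-\delta$ on $\Gamma_A$ and $\mu_e=1/2$ elsewhere. Now (\ref{three}) with $c_e=\beta_eF_e$ proves (\ref{means}).

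The normal derivative of $|x|^2$ is constant on each edge and has size $O(h)$. Thus (\ref{means}) and (\ref{crude}) give the better bound $|R_K(|x|^2)|\lesssim hm_K$. Together with (\ref{five}) this proves (\ref{quad}).
\end{proof}

With two more plane waves, the additional moments in $m_K$ cost only a logarithm.

\begin{lemma}\label{log}
Assume (U). If $c_0$ is small enough and $K$ is small with $p_K\ge7$, then the PWDG solution satisfies $m_K\lesssim\sqrt{\log p}\,\sum_{e\subset\partial K}(\rho_e+\osc_e)$.
\end{lemma}

\begin{proof}
Denote the right hand side by $M$. Scale an edge to $(0,1)$, and let $\chi_\epsilon$ be as in the proof of Theorem \ref{lower}, with $\epsilon=p^{-2}$. Let $\phi$ and $\psi$ be cubics with bounded coefficients, with $\psi(0)=\psi(1)=0$. Both $f=\chi_\epsilon\phi$ and $f=(\chi_\epsilon\psi)'$ vanish near the ends and satisfy $\|f'\|_{L^1}\lesssim1$ and $\|f''\|_{L^1}\lesssim\epsilon^{-1}$. Their sine coefficients are therefore $\lesssim\min(n^{-1},\epsilon^{-1}n^{-2})$, and so $|f|_e^2\lesssim\log p$. Also $\|(1-\chi_\epsilon)\phi\|\lesssim p^{-1}$ and $\|(1-\chi_\epsilon)\psi\|\lesssim p^{-3}$. Undoing the scaling, we find from (\ref{rhodual}) and (\ref{inv}) that
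\begin{equation}\label{logs}
\Big|\int_eD\phi\Big|+h_e\Big|\int_eF\psi\Big|\lesssim M .
\end{equation}

It remains to bound $h|\int_eF\phi_a|$, where $h=h_K$ and $\phi_a$ is affine, equal to one at an end $a$ of $e$ and zero at the other end. For a real harmonic cubic $P$, the function $\partial_1P-i\partial_2P$ is an arbitrary complex quadratic in $x_1+ix_2$. We can therefore prescribe $\nabla P$ at the three vertices. Choose $P$ with $[P]_K\lesssim h$ so that $\dn P$ equals one at the end $a$ of $e$ and zero at the other five ends of edges. Lemma \ref{pw}(c), (\ref{gal}) and (\ref{crude}) give $|R_K(P)|\lesssim m_K$, and then $|\Pi_K(P)|\lesssim m_K$.

Extend $\phi_a$ by zero to the other two edges. On each edge $\dn P-\phi_a$ is a quadratic that vanishes at both ends, so (\ref{logs}) applies to it. Hence $h|\int_eF\phi_a|\lesssim M+\kappa h\,m_K$. Altogether $m_K\lesssim M+c_0m_K$, and the last term is absorbed if $c_0$ is small.
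\end{proof}

The gradient of a function in $H^2$ has no point values. This is a familiar source of logarithms when edges and vertices are treated separately (compare \cite{BCMP}). The sum over scales in $\rho_a$ allows us to remove the responsible part of the function at no cost.

\begin{lemma}\label{node}
For $z\in Z$ there are $z_1\in Z$ and vectors $\bG_a$ with the following properties. Let
\[
H(U)^2=N(z_1;U)^2+\sum_a\|r_a^{-1}(\nabla z_1-\bG_a)\|_{B_a\cap U}^2 .
\]
Then $H(\Omega)\lesssim N(z;\Omega)$ and $|R(z-z_1)|\lesssim\rho\,N(z;\Omega)$. At each end $a$ of an impedance segment, $\bG_a\cdot\nu=i\kappa z_1(a)$. At each node on the boundary of a large element, $z_1(a)=0$ and $\bG_a=0$.
\end{lemma}

\begin{proof}
Fix $a$. On $B_a$ the function $\tilde z=z/E_a$ satisfies homogeneous Dirichlet or Neumann conditions along $\partial\Omega$. Let $A_j=\{x\in\Omega:2^{-j-1}h_a<r_a<2^{-j}h_a\}$. Let $\bg_j$ be the orthogonal projection onto (the complexification of) $\mathcal V_a$ of the mean of $\nabla\tilde z$ over $A_j$. The complement of $\mathcal V_a$ is spanned by directions in which the derivative of $\tilde z$ vanishes on a straight side of $A_j$. The Poincar\'e and Friedrichs inequalities therefore give
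\[
\|r_a^{-1}(\nabla\tilde z-\bg_j)\|_{A_j}\lesssim\|\nabla^2\tilde z\|_{A_j},\qquad|\bg_j-\bg_{j-1}|\lesssim\|\nabla^2\tilde z\|_{A_j\cup A_{j-1}} .
\]
Put $y_a=E_a\sum_{j\ge1}\chi_{a,j}(\bg_j-\bg_{j-1})\cdot(x-a)$. By (\ref{riesz}) the series converges in $Z$, and
\begin{equation}\label{ya}
N(y_a;B_a)\lesssim N(z;B_a),\qquad|R(y_a)|\lesssim\rho_aN(z;B_a).
\end{equation}
We have $y_a=0$ on $A_0$. On $A_j$, $j\ge1$, the sum telescopes, so that
\[
\nabla(y_a/E_a)=\bg_j-\bg_0+O(|\bg_j-\bg_{j-1}|).
\]
Hence $\|r_a^{-1}(\nabla(\tilde z-y_a/E_a)-\bg_0)\|_{B_a}\lesssim N(z;B_a)$.

Let $z_1=z-\sum_ay_a$ and $\bG_a=\bg_0+i\kappa z(a)\bb_a$. Then $z_1(a)=z(a)$, and on $B_a$
\[
\nabla z_1-\bG_a=E_a\big(\nabla(\tilde z-y_a/E_a)-\bg_0\big)+(E_a-1)\bg_0+i\kappa\bb_a\big(z_1-z_1(a)\big).
\]
After division by $r_a$, the last two terms have $L^2(B_a)$ norms bounded by multiples of $\kappa\|\nabla\tilde z\|_{B_a}$ and $\kappa(\|\nabla z_1\|_{B_a}+h_a\|\nabla^2z_1\|_{B_a})$. The second bound uses the embedding of $H^2$ in $C^{0,1/2}$. Both are $\lesssim N(z;B_a)$. Since $\bg_0\in\mathcal V_a$, the relation on impedance segments holds.

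If $a$ lies on the boundary of a large element, then $\kappa h_a\simeq1$, and so $h_a^{-1}|z(a)|+|\bg_0|\lesssim N(z;B_a)$. In this case we add $E_a\chi_{a,0}\,(z(a)+\bg_0\cdot(x-a))$ to $y_a$. Then (\ref{ya}) and the weighted bound remain true, now with $z_1(a)=0$ and $\bG_a=0$. Summation over the disjoint sets $B_a$ finishes the proof.
\end{proof}

We can now prove the main theorem. With Theorem \ref{lower} it yields (\ref{main1}) and (\ref{main2}).

\begin{theorem}\label{upper}
Let $u_h$ be the PWDG solution. Assume either (U) and $p_K\ge5$ for all $K$, or (G) and $p_K\ge3$ for all $K$.
\begin{enumerate}
\item[(i)] We have $\|u-u_h\|_\Omega\lesssim\gamma\,(\eta+\zeta)$.
\item[(ii)] Suppose that $p_K$ is the same on all elements, or that $p_K\ge17$ for all $K$. Then
\[
\|u-u_h\|_\Omega\lesssim\gamma\big(\Lambda\,(\rho+\osc)+\zeta\big),
\]
where $\Lambda=1$ under (G) and $\Lambda=\sqrt{\log p}$ under (U).
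\item[(iii)] If $\kappa h_K\ge c_1>0$ for all $K$, then $\|u-u_h\|_\Omega\lesssim\gamma\,(\rho+\zeta)$, with a constant that also depends on $c_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{reg} with $f=\bar w$. By (\ref{dual}) we have $\|w\|_\Omega^2=R(z_0)+\sum_cb_cR(S_c)$. It is therefore enough to prove
\begin{equation}\label{goal}
|R(z)|\lesssim\mathcal E\,N(z;\Omega)\qquad\text{for all }z\in Z,
\end{equation}
where $\mathcal E$ is $\eta$, $\Lambda(\rho+\osc)$ or $\rho$, respectively. By Lemma \ref{node} and $\rho\lesssim\eta$, it suffices to show that $|R(z_1)|\lesssim\mathcal EH(\Omega)$. For $p\le16$, part (ii) follows from (i) and Theorem \ref{lower}. In (ii) we may therefore assume $p_K\ge17$.

\emph{Step 1: splitting the residual.} On a small element let $P_K$ be the affine function with the same mean value and mean gradient as $z_1$. In each of the following steps we choose a smooth function $v_K$ with
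\begin{equation}\label{vK}
[v_K-P_K]_K\lesssim h_KH(K).
\end{equation}
On large elements we take $v_K=0$. Put $y_K=z_1-v_K$, and let $U_e$ be the union of $\omega_e$ and the small elements that have $e$ as an edge. These sets have bounded overlap. On $T_{e,K}$, with the vectors $\bG_a-\nabla v_K(a)$ at the ends $a$ of $e$, we have
\begin{equation}\label{yK}
\tn{y_K}\lesssim H(U_e).
\end{equation}
For the term $\|y_K\|_{2,h_e,T_{e,K}}$ this follows from Poincar\'e's inequality and (\ref{vK}) if $K$ is small, and from $\kappa h_e\simeq1$ if $K$ is large. The weighted terms are controlled on $B_a$ by $H$ and (\ref{vK}), and on the rest of $T_{e,K}$ by Poincar\'e's inequality.

Define $\phi_e=-\sum_{K\supset e}\dn v_K$ on interior segments, $\phi_e=i\kappa v_K-\dn v_K$ on $\Gamma_A$, and $\phi_e=0$ on $\Gamma_D$. Since $z_1\in Z$, the first two expressions equal $\sum_K\dn y_K$ and $\dn y_K-i\kappa y_K$. Thus the trace inequality gives
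\begin{equation}\label{phiL2}
\|\phi_e\|_e\lesssim h_e^{1/2}H(U_e).
\end{equation}
We collect the terms of $\sum_KR_K(y_K)$ by segments and obtain from (\ref{dual})
\begin{equation}\label{split}
R(z_1)=\sum_{K\text{ small}}R_K(v_K)+\sum_eI_e+\sum_eJ_e,\qquad J_e=\frac{\beta_e}{i\kappa}\int_eF\phi_e .
\end{equation}
If $e$ is an edge of a small element, then $\kappa\alpha\lesssim h_e^{-1}$. So $I_e$ is a combination of $\int_eFy_K$, $\int_eD\,\dn y_K$ and $h_e^{-1}\int_eDy_K$ with bounded coefficients, and $|I_e|\lesssim m_eH(U_e)$ by Lemma \ref{mom}(b). On any other segment $J_e=0$ and $I_e=\int_e(Fz_1-D\,\dn z_1)$. There $z_1(a)$ and $\bG_a$ vanish at both ends, and so $|I_e|\lesssim\rho_eH(U_e)$.

If $c_0\le c_1$ in (iii), there are no small elements. This proves (iii). From now on $e$ is an edge of a small element.

\emph{Step 2: part (i) under (G).} Let $v_K=v_K^0\in W_K$ be the approximation of $P_K$ from Lemma \ref{pw}(a). It satisfies (\ref{vK}), and $R_K(v_K)=0$ by (\ref{gal}). Since $\beta_e/\kappa\lesssim h_e$, the bound (\ref{phiL2}) gives $|J_e|\lesssim\eta_eH(U_e)$. The Cauchy--Schwarz inequality in (\ref{split}) proves the claim.

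\emph{Step 3: parts (i) and (ii) under (U).} By (\ref{means}), a constant in $\phi_e$ is harmless. The choice $v_K=P_K$ makes $\phi_e$ constant on interior edges, but not on $\Gamma_A$. We correct this by a quadratic term. With $\bb=\nabla\varphi$, define for a number $c$ and a vector $\bG$
\[
\mathsf Q(c,\bG)=i\kappa(\bG\bb^T+\bb\bG^T)+\kappa^2c\,\bb\bb^T .
\]
Let $\bt$ be the unit tangent. Since $\bb\cdot\nu=1$ on $\Gamma_A$, we have there
\begin{equation}\label{Qid}
\nu^T\mathsf Q(c,\bG)\,\bt=i\kappa\,\bG\cdot\bt\qquad\text{whenever }\bG\cdot\nu=i\kappa c .
\end{equation}
The field $Q=\mathsf Q(z_1,\nabla z_1)\in H^1(\Omega)$ satisfies $\|Q\|_U+\kappa^{-1}\|\nabla Q\|_U\lesssim H(U)$. Let $Q_K$ be its mean over $K$ and $x_K$ the centroid of $K$. We take
\[
v_K=P_K+\tfrac12(x-x_K)^TQ_K(x-x_K).
\]
Then (\ref{vK}) holds, and $|R_K(v_K)|\lesssim m_KH(K)$ by (\ref{quad}).

We claim that
\begin{equation}\label{slope}
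\|\phi_e'\|_\infty+h_e\|\phi_e''\|_\infty\lesssim\kappa H(U_e).
\end{equation}
If $e$ separates two small elements $K$ and $K'$, then $\phi_e$ is affine and $|\phi_e'|\le|Q_K-Q_{K'}|\lesssim\|\nabla Q\|_{K\cup K'}$. If $K$ is small and $K'$ is large, then $\kappa h_e\simeq1$ and $|\phi_e'|\le|Q_K|\lesssim\kappa H(K)$. If $e\subset\Gamma_A$, the contribution $i\kappa(v_K-P_K)$ to $\phi_e$ satisfies (\ref{slope}) by (\ref{vK}). The rest of $\phi_e$ is affine, and its slope is the mean over $K$ of
\[
f=i\kappa\,\nabla z_1\cdot\bt-\nu^TQ\,\bt ,
\]
where $\nu$ and $\bt$ are those of $e$. By (\ref{Qid}), $f$ vanishes on $e$. Its mean is thus $\lesssim\|\nabla f\|_K\lesssim\kappa H(K)$. This proves (\ref{slope}).

By (\ref{phiL2}) the mean of $\phi_e$ is $\lesssim H(U_e)$. We apply (\ref{means}) to this mean, and Lemma \ref{mom}(a) with (\ref{slope}) to the remainder of $\phi_e$. Both bounds contain a factor $\kappa$, so $|J_e|\lesssim m_KH(U_e)$ for a small element $K\supset e$. Now (\ref{split}) gives
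\[
|R(z_1)|\lesssim\Big(\rho^2+\sum_{K\text{ small}}m_K^2\Big)^{1/2}H(\Omega).
\]
Part (i) follows from $m_e\lesssim\eta_e$, and part (ii) from Lemma \ref{log}.

\emph{Step 4: part (ii) under (G).} We prescribe at each vertex of $K$ the value, the gradient, and the Hessian modulo multiples of the identity. Such data can be interpolated by a harmonic polynomial $f_1(x_1+ix_2)+f_2(x_1-ix_2)$ of degree eight, by Hermite interpolation for $f_1$ and $f_2$ at three points. This defines a linear operator. By shape regularity it is uniformly bounded into the norm $[\cdot]_K$, if derivatives of order $k$ in the data are scaled by $h_K^k$. For small $c_0$, Lemma \ref{pw}(c) and a Neumann series give an interpolation operator into $W_K$ with a bound of the same kind.

We use this operator to correct $v_K^0$ to a function $v_K\in W_K$ such that, at each vertex $a$,
\[
v_K(a)=z_1(a),\qquad\nabla v_K(a)=\bG_a,\qquad\nabla^2v_K(a)-\mathsf Q(z_1(a),\bG_a)\in\mathbb C\,\mathrm{Id}.
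\]
By the Sobolev and Poincar\'e inequalities,
\[
h_K^{-1}|z_1(a)-P_K(a)|+|\bG_a-\nabla P_K|+h_K|\mathsf Q(z_1(a),\bG_a)|\lesssim H(K),
\]
so (\ref{vK}) holds. Again $R_K(v_K)=0$. The prescribed data vanish at the vertices of large elements, so there they are also matched by $v_{K'}=0$.

Every $y_K$ now satisfies the vanishing conditions of Lemma \ref{mom}(b), and hence $|I_e|\lesssim\rho_eH(U_e)$. Moreover $\phi_e$ and $\phi_e'$ vanish at both ends of $e$. On interior edges this holds because the data agree on the two sides and $\nu^T\mathrm{Id}\,\bt=0$. On $\Gamma_A$ it follows from $\bG_a\cdot\nu=i\kappa z_1(a)$ and (\ref{Qid}). By (\ref{vK}) we have $h_e^2\|\phi_e''\|_\infty\lesssim H(U_e)$. Since $\beta_e/\kappa\lesssim h_e$, Lemma \ref{mom}(a) gives $|J_e|\lesssim\rho_eH(U_e)$. Thus $|R(z_1)|\lesssim\rho H(\Omega)$.
\end{proof}

\begin{remark}
Under (U) with only $p_K\ge3$, the argument of Step 2 proves (i) with $\kappa^{-2}h_e$ in place of $h_e^3$ in $\eta_e^2$. Thus, once $\zeta$ is added, (\ref{kmw}) holds with $s=1/2$ on every polygon and every shape regular mesh.
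\end{remark}

\begin{remark}
Some growth in $\kappa$ is unavoidable in (i). Fix a convex domain, a mesh and the directions, and assume (U). Let $u$ be a plane wave in a direction that is not used. As $\kappa\to\infty$, distinct plane waves become orthogonal on each element, so $\|w\|_\Omega\gtrsim1$. On the other hand, (\ref{energy}) with $v=u_h$ gives, on any mesh,
\begin{equation}\label{stab}
\sum_e\big(\kappa^2\|D\|_e^2+\|F\|_e^2\big)\lesssim\|g\|_{\Gamma_A}^2 .
\end{equation}
In this example it follows that $\eta\lesssim\kappa^{-1/2}$.
\end{remark}

\section{Reentrant corners and adaptivity}\label{sec:cor}

In this section constants may also depend on $\kappa$ and $u$. We first show that $\zeta$ cannot be removed from Theorem \ref{upper}. The cause is corner pollution, which is well known for finite elements \cite{Wahlbin}.

\begin{theorem}\label{nec}
Consider the UWVF with $5\le p_K\le p$ and $p$ fixed, on quasi-uniform meshes of size $h$. Suppose that $u$ is smooth up to $\Gamma_A$. Suppose also that $u-bS_c\in H^2$ near a reentrant corner $c\in\Gamma_D$ with exponent $\lambda$, where $b\ne0$. Then there is $C$ independent of $h$ such that, for small $h$,
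\[
\|u-u_h\|_\Omega\ge C^{-1}h^{2\lambda},\qquad\eta\le Ch^{1-\lambda}\|u-u_h\|_\Omega .
\]
\end{theorem}

\begin{proof}
Here constants also depend on $p$ and on the quasi-uniformity. Put $E=\|w\|_\Omega$, $G=\|\nabla_hw\|_\Omega$ and $A=|A_h(w,w)|$. By (\ref{energy}),
\begin{equation}\label{DF}
\sum_e(\|D\|_e^2+\|F\|_e^2)\lesssim A .
\end{equation}

By (\ref{gal}) we have $A=|\sum_KR_K(\bar u)|$. Let $\xi$ be smooth, equal to one near $\Gamma_A$ and zero near $\Gamma_D$. By (\ref{dual}), the function $(1-\xi)\bar u$ contributes $O(E)$. The function $\xi\bar u$ is smooth. Applying (\ref{quad}) to its quadratic Taylor polynomial and (\ref{crude}) to the remainder, we get $|R_K(\xi\bar u)|\lesssim hm_K$. Hence
\begin{equation}\label{A}
A\lesssim E+\eta .
\end{equation}

Next, $G^2-\kappa^2E^2=\sum_K\int_{\partial K}\bar w\,\dn w$. For $\delta=1/2$ the integral over $\Gamma_A$ in $A_h(w,w)$ is purely imaginary. Therefore
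\[
G^2-\kappa^2E^2+\operatorname{Re}A_h(w,w)=2\operatorname{Re}\int_{\mathcal E_I}F\avg{\bar w}+\operatorname{Re}\int_{\Gamma_A}F\bar w .
\]
By (\ref{DF}) and the trace inequality, the right hand side is $\lesssim A+h^{-1}E^2+hG^2$. For small $h$ this gives
\begin{equation}\label{G}
G^2\lesssim A+h^{-1}E^2 .
\end{equation}

For the UWVF we have $X=i\kappa\mu_eY$ with $\mu_e\in\{1,1/2\}$. Test (\ref{gal}) with the approximations of $1,x_1,x_2$ from Lemma \ref{pw}(a), and use (\ref{three}). We obtain $|\int_eY|\lesssim h\int_{\partial K}|Y|$ for $e\subset\partial K$. On an interior edge $D$ is the difference of the two values of $Y$, and on $\Gamma_D$ it equals $-Y$. By (\ref{DF}), the edge means $\bar D_e$ of $D$ thus satisfy $\sum_e\|\bar D_e\|_e^2\lesssim h^2A$. The trace and Poincar\'e inequalities give $\sum_e\|D-\bar D_e\|_e^2\lesssim hG^2$. So $\eta^2\lesssim h^2G^2+h^3A$. With (\ref{A}), (\ref{G}) and Young's inequality we find
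\begin{equation}\label{two}
\eta^2\lesssim h^2E+hE^2+h^4,\qquad G^2\lesssim E+h^{-1}E^2+h^2 .
\end{equation}

Finally we show that $G\gtrsim h^\lambda$. Let $U$ be the parallelogram spanned at $c$ by two half edges of an element. Lemma \ref{markov}, used in both edge directions, gives
\[
\|\nabla u_h\|_{L^\infty(U)}\lesssim h^{-1}\|\nabla u_h\|_U\lesssim h^{-1}(h^\lambda+G).
\]
Let $U_\epsilon=U\cap\{r_c<\epsilon h\}$. Then $\|\nabla u_h\|_{U_\epsilon}\lesssim\epsilon(h^\lambda+G)$. Since $b\neq0$ and the gradient of an $H^2$ function lies in every $L^q$ with $q<\infty$, we have $\|\nabla u\|_{U_\epsilon}\gtrsim(\epsilon h)^\lambda$ for small $h$. As $\lambda<1$, a small fixed $\epsilon$ yields $G\gtrsim h^\lambda$.

Because $1/2<\lambda<1$, the second inequality in (\ref{two}) now forces $E\gtrsim h^{2\lambda}$. The first then gives $\eta^2/E^2\lesssim h^{2-2\lambda}$.
\end{proof}

\begin{remark}
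Such solutions exist for every obstacle. Replace $\Omega_A$ by a larger square. In Lemma \ref{reg} the coefficient $b_c$ is a nonzero bounded functional $\int f\Psi$ of $f$. It vanishes on $f=L\phi$ for test functions $\phi$, so $L\Psi=0$ and $\Psi$ is analytic. Hence $b_c\ne0$ for some $f$ supported outside $\overline{\Omega_A}$. The restriction of the corresponding solution to $\Omega$ has the required properties.
\end{remark}

The term $\zeta$ is needed to know the size of the error, but it is not needed for convergence. Let $\eta_K^2=\sum_{e\subset\partial K}\eta_e^2$. In each step of the adaptive loop we mark a set $\mathcal M$ of elements that carries at least a fixed fraction of $\sum_K\eta_K^2$, as in \cite{Dorfler}. We then refine by bisection, so that each marked element is bisected and the meshes stay conforming and shape regular.

\begin{theorem}
Assume (U) and $p_K\ge5$. From any initial mesh, and with any choice of directions in each step, the adaptive loop satisfies $\|u-u_h\|_\Omega\to0$.
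\end{theorem}

\begin{proof}
Only finitely many elements of diameter larger than a given number occur in the sequence of meshes, and each is marked at most once. Thus $\max_{K\in\mathcal M}h_K\to0$, as in \cite{MSV}. By the marking criterion and (\ref{stab}), $\eta^2\lesssim\max_{K\in\mathcal M}h_K\to0$.

By Theorem \ref{upper} it remains to show that $R(S_c)\to0$. Let $z$ be as in (\ref{dual}). Form $P_K$ and $v_K^0$ from $z$ as in Steps 1 and 2 above, with $v_K^0=0$ on large elements. The trace map $W^{1,4/3}(K)\to L^2(\partial K)$ is scale invariant on functions of mean zero. Together with Lemma \ref{pw}(a) this gives
\[
\|z-v_K^0\|_{\partial K}+\|\nabla(z-v_K^0)\|_{\partial K}\lesssim\|z\|_{W^{2,4/3}(K)} .
\]
Since $R(z)=\sum_KR_K(z-v_K^0)$, the bound (\ref{stab}) yields $|R(z)|\lesssim\|z\|_{W^{2,4/3}(\Omega)}$. For $0<t<\ell$ we apply this to $\chi(r_c/t)S_c$, and we apply (\ref{goal}) to the rest of $S_c$. We get $|R(S_c)|\lesssim t^{\lambda-1/2}+C(t)\eta$. Since $t$ is arbitrary, $R(S_c)\to0$.
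\end{proof}

\section{Conclusion}

The $L^2$ error of the PWDG method is equivalent, up to data oscillation, to the jump residuals with weights $h^{1/2}$ and $h^{3/2}$ together with one number for each reentrant corner. No resolution condition and no condition on the directions is required. With the indicator $\rho$ and the fluxes (G), the equivalence is uniform in both $h$ and $p$.

Some questions remain open. For constant flux parameters on strongly refined meshes, we do not know whether the factor $\sqrt{\log p}$ is necessary. We have not proved the powers of $p$ proposed in \cite{CHP}. On convex domains the best reliability constant grows at least like $\kappa^{1/2}$ and at most like $\kappa$, and we have not determined its exact order.

\end{document}
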